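\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem*{maintheorem}{\sc Theorem}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cC}{\mathcal C}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\e}{\mathbf e}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\leg}[1]{\bigl(\tfrac{#1}{p}\bigr)}

\begin{document}

\title[Congruence representations and global dimension]{Congruence representations and the dimension of a modular category}
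\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which irreducible congruence representations of $\SL(\Z)$, of level prime to $30$, occur in the modular representation of a modular category whose dimension divides a given integer $D$. They are precisely those that occur for a pointed category with this property. In particular, for a prime $p\geq 7$, a constituent of level $p^\lambda$ and of degree $p^{\lambda-1}(p\pm1)$ forces $p^{2\lambda}$ to divide $D$. Neither integrality nor unitarity is assumed. The statement fails at the prime $5$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Modular categories arise from quantum groups, semisimple Hopf algebras and rational conformal field theories. Each of them determines a representation of $\SL(\Z)$, unique up to a linear character, which is called its \emph{modular representation}. This representation factors through a finite group $\SL(\Z/n)$. The factorization is due to Ng and Schauenburg \cite{NS10} and to Dong, Lin and Ng \cite{DLN}, following work of Coste and Gannon \cite{CG}, Bantay \cite{Ba}, and Sommerh\"auser and Zhu \cite{SZ}.

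The irreducible representations of $\SL(\Z/n)$ were classified by Nobs and Wolfart \cite{No,NW}. One may therefore try to classify modular categories by deciding first which representations they realize. This approach goes back to Eholzer \cite{Eh}, and it was carried out in small rank by Ng, Rowell, Wang and Wen \cite{NRWW}. The realization problem is open in general.

If the size of the category is not restricted, then a single irreducible constituent meets no obstruction: at least at odd level, each one occurs for some pointed category. The question becomes a real one when the global dimension $\dim\cC$ is prescribed. We say that $\dim\cC$ \emph{divides} a positive integer $D$ if $D/\dim\cC$ is an algebraic integer. For instance, one can always take the absolute value of the norm of $\dim\cC$ for $D$. Our question is the following.

\smallskip
\emph{Which irreducible representations occur in the modular representation of a modular category whose dimension divides $D$?}
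\smallskip

The earlier results known to us restrict only the \emph{level} of such a representation. Etingof showed that the order of the twist divides $(\dim\cC)^3$ \cite{Et}. Bruillard, Ng, Rowell and Wang showed that this order and $\dim\cC$ have the same prime ideal divisors \cite{BNRW}. The closest antecedent is the work of Czenky, Plavnik and Schopieray \cite{CPS}. They bound the prime powers dividing the order of the twist in terms of the norm of $\dim\cC$, and they relate the orders of twists to formal codegrees. However, the level cannot decide the question. Some representations of level $p^\lambda$ occur in dimension $p^\lambda$, while others, as we shall see, require dimension $p^{2\lambda}$.

In this paper the question is answered completely at all primes $p\geq7$. The classification of Nobs and Wolfart realizes each non-trivial irreducible representation of $\SL(\Z/p^k)$ in the Weil representation of a quadratic form on a group $\Z/p^\lambda\oplus\Z/p^\mu$, where $0\leq\mu\leq\lambda$. We call $(\lambda,\mu)$ its \emph{type}. The level is $p^\lambda$, so it does not see $\mu$.

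\begin{maintheorem}
Let $p\geq7$ be a prime and let $\cC$ be a modular category whose dimension divides $D$. If the $p$-primary part of the modular representation of $\cC$ has a constituent of type $(\lambda,\mu)$, then $p^{\lambda+\mu}$ divides $D$.
\end{maintheorem}

The bound is attained for every representation, by a pointed category. The estimate for $\lambda$ alone is of the same nature as the results of \cite{CPS}; the new feature is the summand $\mu$. Two limitations should be stated. The primes $2$, $3$ and $5$ are not covered, and at $5$ the assertion is false. Moreover, we treat one constituent at a time, and we do not decide which direct sums are modular representations.

The proof uses the Galois group in two ways. On the one hand, the Galois conjugates of the $S$-matrix are again values of the modular representation. Hence a weighted Galois trace of the $S$-matrix comes from the group algebra, and its eigenvalues on a constituent can be computed in any realization of that constituent. On the other hand, traces in a ramified cyclotomic field are highly divisible by $p$. This is the classical argument with the different that bounds fields of character values. Comparing the two facts leads to certain relatives of Kloosterman sums, and it remains to show that these are not divisible by $p$.

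Section \ref{sec:prelim} isolates the property of modular representations that we need. Section \ref{sec:weil} describes the Weil representations which serve as models. The traces are constructed in Section \ref{sec:trace}, and their eigenvalues are estimated in Section \ref{sec:bound}. In Section \ref{sec:back} we deduce the theorem above and answer the question. There we also draw consequences for Galois orbits and for Frobenius--Schur exponents, and we give the counterexample at $5$. An Appendix records the facts on Gauss sums and on $\SL(\Z/p^k)$ that are used.
\bigskip

{\bf Notation.}
We work over $\mathbb C$ and write $\e(x)=\exp(2\pi ix)$ and $\zeta_n=\e(1/n)$. For a unit $u$ of $\Z/n$, the automorphism $\zeta_n\mapsto\zeta_n^u$ of $\Q(\zeta_n)$ is denoted by $\sigma_u$. It acts on matrices entrywise. We put
$$
\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
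\fs_u=\begin{pmatrix}0&-u\\u^{-1}&0\end{pmatrix}.
$$
The letter $p$ always denotes an odd prime, $\leg{c}$ is the Legendre symbol, with $\leg{0}=0$, and $\gamma=\sum_{c\in\Z/p}\leg{c}\zeta_p^c$. A \emph{valuation over $p$} is a valuation $v$ of $\Qb$ with $v(p)=1$. Every root of unity is uniquely the product of one of $p$-power order, called its \emph{$p$-part}, and one of order prime to $p$.

\section{Galois symmetric representations and their constituents}\label{sec:prelim}

This section recalls the arithmetic properties of modular representations. For modular categories we follow the conventions of \cite{BK}.

Let $\cC$ be a modular category, with unnormalized $S$-matrix $S$ and diagonal matrix of twists $T$. Denote by $d_X$ the dimension of a simple object $X$, so that $\dim\cC=\sum_Xd_X^2$. The number
$$
f_X:=\dim\cC/d_X^2
$$
is called the \emph{formal codegree} of $X$. The numbers $d_X$ and $S_{XY}/d_Y$ are eigenvalues of the fusion matrix of $X$ or of $X^*$. Hence they are algebraic integers.

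A \emph{modular representation} of $\cC$ is a linear representation $\rho$ of $\SL(\Z)$ such that $\rho(\fs)$ and $\rho(\ft)$ are scalar multiples of $S$ and $T$, respectively. If $\rho(\fs)=cS$, then $c^4(\dim\cC)^2=1$, because $\fs^4=1$ and $S^4=(\dim\cC)^2$. Thus for every valuation $v$ over $p$,
\begin{equation}\label{eq:entries}
2v\bigl(\rho(\fs)_{XY}\bigr)\geq-v(f_Y)\geq-v(\dim\cC).
\end{equation}

\begin{definition}\label{def:galois}
A \emph{Galois symmetric representation} of modulus $n$ is a homomorphism $\rho$ from $\SL(\Z/n)$ to the group of invertible matrices of some size over $\Q(\zeta_n)$, such that $\rho(\ft)$ is diagonal and
$$
\sigma_u\bigl(\rho(\fs)\bigr)=\rho(\fs_u)\qquad\textrm{for all }u\in(\Z/n)^\times .
$$
\end{definition}

Such a representation is also Galois symmetric of modulus any multiple of $n$. The next result is taken from \cite[Theorem II]{DLN}, which builds on \cite{NS10}.

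\begin{theorem}\label{thm:DLN}
Let $\rho$ be a modular representation of a modular category, and let $n$ be the order of $\rho(\ft)$. Then $n$ is finite and divides $12$ times the order of $T$, and $\rho$ is a Galois symmetric representation of modulus $n$.
\end{theorem}

In \cite{DLN} the Galois symmetry is written as $\sigma_u(\rho(\fs))=\rho(\ft^u\fs\ft^{u'}\fs\ft^u)$, where $uu'\equiv1$ modulo $n$. Multiplying the matrices gives $\ft^u\fs\ft^{u'}\fs\ft^u=\fs_u$ in $\SL(\Z/n)$.

Write $n=p^kn'$ with $n'$ prime to $p$. Then $\SL(\Z/n)=\SL(\Z/p^k)\times\SL(\Z/n')$.

\begin{definition}
The \emph{$p$-primary part} of a representation $\rho$ of $\SL(\Z/n)$ is its restriction to the factor $\SL(\Z/p^k)$. The irreducible constituents of this restriction are the \emph{$p$-constituents} of $\rho$.
\end{definition}

We identify a representation of $\SL(\Z/p^k)$ with its inflations. Its \emph{level} is the least $p^\lambda$ such that it factors through $\SL(\Z/p^\lambda)$. If $\rho(\ft)$ is diagonal, then in the $p$-primary part $\ft$ acts by the $p$-parts of its diagonal entries.

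\section{Examples from finite quadratic forms}\label{sec:weil}

We now describe the Galois symmetric representations attached to pointed categories, and single out those needed to realize all irreducible representations.

\begin{example}\label{ex:weil}
Let $M$ be an abelian group of odd order and let $q:M\to\Q/\Z$ be a quadratic form for which $b(x,y)=q(x+y)-q(x)-q(y)$ is non-degenerate. These data define a pointed modular category of dimension $|M|$. Put $G=\sum_x\e(q(x))$. The \emph{Weil representation} $\omega_M$, on the vector space with basis $\{\delta_x\}_{x\in M}$, is given by
$$
\omega_M(\ft)\delta_x=\e(q(x))\,\delta_x,\qquad
\omega_M(\fs)\delta_x=G^{-1}\sum_{y\in M}\e(-b(x,y))\,\delta_y .
$$
It is a modular representation of this category, and it takes orthogonal sums to tensor products. If $|M|=p^m$, then $G=\pm\gamma^m$ by \ref{app:gauss}. So Theorem \ref{thm:DLN} gives
\begin{equation}\label{eq:weil}
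\omega_M(\fs_u)_{xy}=\leg{u}^m\,G^{-1}\,\e(-u\,b(x,y)).
\end{equation}
\end{example}

\begin{example}\label{ex:binary}
Let $\lambda\geq1$ and $0\leq\mu\leq\lambda$, and let $r,t$ be integers prime to $p$. Consider the commutative ring
$$
M=\Z[w]\big/\bigl(w^2-p^{\lambda-\mu}t,\ p^\lambda,\ p^\mu w\bigr).
$$
Its elements are $x=x_1+x_2w$, with $x_1\in\Z/p^\lambda$ and $x_2\in\Z/p^\mu$. It has the involution $\bar x=x_1-x_2w$, and a trace and a norm with values in $\Z/p^\lambda$,
$$
\Tr(x)=2x_1,\qquad \Nm(x)=x\bar x=x_1^2-p^{\lambda-\mu}t\,x_2^2 .
$$
The form $q(x)=r\,\Nm(x)/p^\lambda$ is non-degenerate, and $b(x,y)=r\,\Tr(\bar xy)/p^\lambda$. We call $M$ a \emph{binary module of type $(\lambda,\mu)$}. Its order is $p^{\lambda+\mu}$.

The elements of norm $1$ form a group $U$ of isometries of $M$, and $\varepsilon^{-1}=\bar\varepsilon$ for $\varepsilon\in U$. The eigenspace of $\omega_M(\ft)$ for the eigenvalue $\e(r/p^\lambda)$ is spanned by the vectors $\delta_\varepsilon$ with $\varepsilon\in U$. For a character $\chi$ of $U$ we put
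$$
\varphi_\chi:=\sum_{\varepsilon\in U}\chi(\varepsilon)\,\delta_\varepsilon .
$$
\end{example}

\begin{definition}\label{def:model}
Let $M$ be a binary module of type $(\lambda,\mu)$. A character $\chi$ of $U$ is \emph{admissible} if it is injective on the Sylow $p$-subgroup of $U$ and, in the case $\lambda=\mu=1$, it is not of order $2$.

A \emph{model of type $(\lambda,\mu)$} for an irreducible representation $W$ of $\SL(\Z/p^k)$ is a pair $(M,\chi)$, with $\chi$ admissible, such that $W$ is isomorphic to a subrepresentation of $\omega_M$ containing $\varphi_\chi$.
\end{definition}

The following consequence of the classification in \cite{No,NW} is explained in \ref{app:irreps}.

\begin{theorem}\label{thm:NW}
For $p\geq5$, every non-trivial irreducible representation of $\SL(\Z/p^k)$ has a model.
\end{theorem}

\section{Traces and integral operators}\label{sec:trace}

Here we construct elements of the group algebra whose eigenvalues are controlled by the denominators of $\rho(\fs)$. Fix $n=p^kn'$, with $k\geq1$ and $n'$ prime to $p$, and a valuation $v$ over $p$. For $u\in(\Z/p^k)^\times$, denote by $\tilde u\in(\Z/n)^\times$ the class which is $u$ modulo $p^k$ and $1$ modulo $n'$.

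The first lemma is the familiar computation of the different of a cyclotomic field.

\begin{lemma}\label{lem:trace}
If $x\in\Q(\zeta_n)$ and $v(x)\geq0$, then
$$
v\Bigl(\sum_{u\in(\Z/p^k)^\times}\sigma_{\tilde u}\bigl((1-\zeta_p)x\bigr)\Bigr)\geq k .
$$
\end{lemma}

\begin{proof}
The extension $\Q(\zeta_n)/\Q(\zeta_{n'})$ is totally ramified at $v$, with uniformizer $1-\zeta_{p^k}$. Hence the valuation ring of the larger field is spanned by the powers of $\zeta_{p^k}$ over that of the smaller one. The latter ring is fixed by every $\sigma_{\tilde u}$, so we may take $x$ to be a $p^k$-th root of unity.

The sum $\sum_ux^u$ equals $p^k-p^{k-1}$ if $x=1$, it equals $-p^{k-1}$ if $x$ has order $p$, and it vanishes otherwise. So its class modulo $p^k$ does not change when $x$ is replaced by $\zeta_px$.
\end{proof}

\begin{definition}\label{def:E}
Let $1\leq\lambda\leq k$, let $a$ and $j$ be integers, and let $\theta$ be a $p^k$-th root of unity. In the group algebra of $\SL(\Z/p^k)$ over $\Qb$ we put $\pi_\theta:=p^{-k}\sum_{i\in\Z/p^k}\theta^{-i}\ft^i$ and
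$$
E_{a,j}:=\pi_\theta\Bigl(\gamma^a\,p^{-k}\sum_{u\in(\Z/p^k)^\times}\leg{u}^a\,\zeta_{p^\lambda}^{ju}\,(1-\zeta_p^u)\,\fs_u\Bigr)\pi_\theta .
$$
\end{definition}

\begin{proposition}\label{prop:integral}
Let $\rho$ be a Galois symmetric representation of modulus $n$. Let $I$ be the set of indices $x$ for which $\rho(\ft)_{xx}$ has $p$-part $\theta$. Assume that
$$
2v\bigl(\rho(\fs)_{xy}\bigr)\geq-a\qquad\textrm{for all }x,y\in I.
$$
Then for every $j$, all eigenvalues of $E_{a,j}$ on the $p$-constituents of $\rho$ have non-negative valuation.
\end{proposition}

\begin{proof}
Let $s'$ be the value of $\rho$ at $(1,\fs)\in\SL(\Z/p^k)\times\SL(\Z/n')$. It commutes with the $p$-primary part of $\rho$, and $s'^4=1$. Since $\fs_{\tilde u}=(\fs_u,\fs)$, Definition \ref{def:galois} gives
$$
\rho(\fs_u,1)\,s'=\sigma_{\tilde u}\bigl(\rho(\fs)\bigr).
$$
The element $\pi_\theta$ acts as the coordinate projection onto $I$, and $\sigma_{\tilde u}(\gamma)=\leg{u}\gamma$. Consequently, the matrix $B:=\rho(E_{a,j})\,s'$ vanishes outside $I\times I$, while for $x,y\in I$,
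$$
B_{xy}=p^{-k}\sum_u\sigma_{\tilde u}\Bigl((1-\zeta_p)\,\zeta_{p^\lambda}^j\,\gamma^a\,\rho(\fs)_{xy}\Bigr).
$$
As $v(\gamma)=1/2$, the assumption and Lemma \ref{lem:trace} show that all entries of $B$ have non-negative valuation. The same then holds for the entries of $B^4=\rho(E_{a,j})^4$, and therefore for its eigenvalues.
\end{proof}

\section{The bound on denominators}\label{sec:bound}

The result of this section concerns arbitrary Galois symmetric representations. It says that no realization of an irreducible representation has substantially smaller denominators than its model.

\begin{theorem}\label{thm:bound}
Let $p\geq7$, let $\rho$ be a Galois symmetric representation, and let $W$ be a $p$-constituent of $\rho$ having a model of type $(\lambda,\mu)$. Then there are a valuation $v$ over $p$ and indices $x,y$ such that
$$
-2v\bigl(\rho(\fs)_{xy}\bigr)>\lambda+\mu-1 ,
$$
and such that the $p$-parts of $\rho(\ft)_{xx}$ and $\rho(\ft)_{yy}$ have order $p^\lambda$.
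\end{theorem}

Four lemmas prepare the proof. The first computes an eigenvalue of $E_{a,j}$, and the other three estimate it.

Fix $p\geq7$, a binary module $M$ as in Example \ref{ex:binary} and an admissible character $\chi$. Put $m=\lambda+\mu$. Define $\kappa_0:\Z/p\to\Z$ by
$$
\kappa_0(c)=\leg{c}-\leg{c-1}.
$$
Let $\kappa:\Z/p^\lambda\to\Z$ vanish outside the multiples of $p^{\lambda-1}$, with $\kappa(p^{\lambda-1}c)=\kappa_0(c)$. Finally, put
\begin{equation}\label{eq:K}
K_j:=\sum_{\varepsilon\in U}\kappa\bigl(r\,\Tr(\varepsilon)-j\bigr)\,\chi(\varepsilon).
\end{equation}

\begin{lemma}\label{lem:eigen}
For $\theta=\e(r/p^\lambda)$ and any $k\geq\lambda$, we have
$$
\omega_M(E_{m-1,j})\,\varphi_\chi=\pm\,p^{-1}K_j\,\varphi_\chi .
$$
\end{lemma}

\begin{proof}
The matrix of $\omega_M(E_{m-1,j})$ is supported on $U\times U$. Take $x,y\in U$ and put $z=r\,\Tr(x^{-1}y)-j$. By \eqref{eq:weil} and $G=\pm\gamma^m$, the entry at $(x,y)$ is
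$$
\pm\,\gamma^{-1}p^{-\lambda}\sum_{u\in(\Z/p^\lambda)^\times}\leg{u}
\Bigl(\zeta_{p^\lambda}^{-uz}-\zeta_{p^\lambda}^{-u(z-p^{\lambda-1})}\Bigr).
$$
Here we used that the summand in Definition \ref{def:E} depends only on $u$ modulo $p^\lambda$. By \eqref{eq:gauss} the entry equals $\pm p^{-1}\kappa(z)$, with a sign that does not depend on $x$ and $y$. Multiply by $\chi(y)$, sum over $y$, and substitute $y=x\varepsilon$. The result is $\pm p^{-1}K_j\,\chi(x)$.
\end{proof}

\begin{lemma}\label{lem:large}
If $\mu\geq2$, then there is a $j$ such that $v(K_j)<1$ for every valuation $v$ over $p$.
\end{lemma}

\begin{proof}
Choose $c\in\{1,2\}$ such that $\Nm(c+w)=c^2-p^{\lambda-\mu}t$ is a unit. The element $(c+w)^2/\Nm(c+w)$ lies in $U$ and its $w$-coordinate is a unit. So we may fix $\varepsilon_0=x_1+x_2w\in U$ with $x_2$ a unit. Put $j=r\,\Tr(\varepsilon_0)$ and
$$
u_c:=1+c\,(2rtx_2)^{-1}p^{\mu-1}w\qquad(c\in\Z/p).
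$$
The square of $p^{\mu-1}w$ is $p^{\lambda+\mu-2}t=0$. Hence $c\mapsto u_c$ is an isomorphism of $\Z/p$ onto a subgroup of $U$. By admissibility, $\eta:=\chi(u_1)$ has order $p$. Direct multiplication gives
\begin{equation}\label{eq:shift}
r\,\Tr(\varepsilon_0u_c)=j+p^{\lambda-1}c .
\end{equation}

We claim that only the elements $(\varepsilon_0u_c)^{\pm1}$ contribute to \eqref{eq:K}. Suppose that $\varepsilon=y_1+y_2w\in U$ contributes. Then $y_1\equiv x_1$ modulo $p^{\lambda-1}$. Comparing the norms of $\varepsilon$ and $\varepsilon_0$, we get $y_2^2\equiv x_2^2$ modulo $p^{\mu-1}$. As $x_2$ is a unit, this means $y_2\equiv\pm x_2$ modulo $p^{\mu-1}$. After replacing $\varepsilon$ by $\varepsilon^{-1}$ if necessary, $\varepsilon-\varepsilon_0$ lies in the additive span of $p^{\lambda-1}$ and $p^{\mu-1}w$, which is an ideal of $M$. Therefore
$$
\varepsilon\varepsilon_0^{-1}=1+c_1p^{\lambda-1}+c_2p^{\mu-1}w
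$$
for some $c_1,c_2\in\Z/p$. The norm of the right hand side is $1+2c_1p^{\lambda-1}$. So $c_1=0$, and the claim follows.

The $2p$ elements $(\varepsilon_0u_c)^{\pm1}$ are distinct, since their $w$-coordinates are $\pm x_2$ modulo $p$. Inverse elements have the same trace. Thus \eqref{eq:shift} yields
$$
K_j=\chi(\varepsilon_0)\sum_c\kappa_0(c)\eta^c+\chi(\varepsilon_0)^{-1}\sum_c\kappa_0(c)\eta^{-c}.
$$
Put $g=\sum_c\leg{c}\eta^c=\pm\gamma$. The first sum is $(1-\eta)g$, and the second is $(1-\eta^{-1})\leg{-1}g$. So, up to multiplication by a root of unity,
$$
K_j=g\,(1-\eta)\,(1-\xi),\qquad\textrm{where }\ \xi=\leg{-1}\,\eta\,\chi(\varepsilon_0)^2 .
$$
Replacing $\varepsilon_0$ by $\varepsilon_0u_1$ changes neither $x_2$ modulo $p$ nor $\eta$, and it multiplies $\xi$ by $\eta^2$. Hence we may assume that $\xi\neq1$. Every root of unity $\xi\ne1$ satisfies $v(1-\xi)\leq1/(p-1)$. We conclude that
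$$
v(K_j)\leq\frac12+\frac2{p-1}<1 .\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:middle}
If $\lambda\geq2$ and $\mu\leq1$, then there is a $j$ such that $v(K_j)<1$ for every valuation $v$ over $p$.
\end{lemma}

\begin{proof}
If $\mu=0$, then $U=\{\pm1\}$. For $j=2r-p^{\lambda-1}$ only $\varepsilon=1$ contributes to \eqref{eq:K}, and $K_j=\kappa_0(1)=1$.

If $\mu=1$, then $U$ consists of the elements $\pm\varepsilon_y$, where
$$
\varepsilon_y=1+\tfrac12p^{\lambda-1}ty^2+yw\qquad(y\in\Z/p).
$$
They satisfy $\varepsilon_y\varepsilon_{y'}=\varepsilon_{y+y'}$, so $\eta:=\chi(\varepsilon_1)$ has order $p$. For $j=2r$ the elements $-\varepsilon_y$ do not contribute, and
$$
K_j=\sum_{y\in\Z/p}\kappa_0(rty^2)\,\eta^y .
$$
There is only one prime over $p$ in $\Z[\eta]$. So $v(K_j)\geq1$ would mean that $K_j\in p\Z[\eta]$, that is, that the $p$ coefficients $\kappa_0(rty^2)$ are all congruent modulo $p$. The coefficient at $y=0$ is $\pm1$. On the other hand, $rty^2$ takes $(p-1)/2\geq2$ non-zero values, so it takes a value different from $0$ and $1$. There the coefficient is $0$ or $\pm2$. Hence $v(K_j)<1$.
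\end{proof}

In the remaining case the valuation has to be adapted to the character.

\begin{lemma}\label{lem:small}
If $\lambda=1$, then there are a $j$ and a valuation $v$ over $p$ such that $v(K_j)=0$.
\end{lemma}

\begin{proof}
Choose a valuation $v_0$ over $p$. Its residue field $F$ is an algebraic closure of $\Z/p$, so there is a ring homomorphism $\iota:M\to F$. The ring $M$ is $\Z/p$, or the field with $p^2$ elements, or $\Z/p\times\Z/p$. Accordingly, $U$ is cyclic of order $2$, $p+1$ or $p-1$. In each case $\iota$ is injective on $U$, and
$$
\Tr(\varepsilon)=\iota(\varepsilon)+\iota(\varepsilon)^{-1}\qquad(\varepsilon\in U).
$$
Put $i=0$ if $\chi$ is trivial, and $i=|U|/\mathrm{ord}(\chi)$ otherwise. The character of $U$ whose reduction at $v_0$ is $\iota^i$ has the same order as $\chi$. So it is $\tau\circ\chi$ for some automorphism $\tau$ of $\Qb$. We take $v=v_0\circ\tau$. Since $\kappa_0$ is integer valued, it suffices to find a $j$ such that
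\begin{equation}\label{eq:residue}
\sum_{\varepsilon\in U}\kappa_0\bigl(r\,\Tr(\varepsilon)-j\bigr)\,\iota(\varepsilon)^i\neq0\quad\textrm{in }F.
\end{equation}

Put $h=(p-1)/2$. Modulo $p$, the function $\kappa_0(c)$ is the polynomial $c^h-(c-1)^h$, of degree exactly $h-1$. Taking successive differences, we see that its translates span all polynomials of degree at most $h-1$.

Next we check that $i\leq h-1$. If $\mu=0$, then $i\leq1$. If $\mu=1$, then $\chi$ is trivial or has order at least $3$, so $i\leq\lfloor(p+1)/3\rfloor$. This is at most $(p-3)/2$ because $p\geq7$.

So if \eqref{eq:residue} failed for all $j$, the sum
$$
\sum_{\varepsilon\in U}\Tr(\varepsilon)^i\,\iota(\varepsilon)^i=\sum_{\varepsilon\in U}\bigl(1+\iota(\varepsilon)^2\bigr)^i
$$
would vanish in $F$. For $\mu=0$ it equals $2^{i+1}$. For $\mu=1$ we have $2i<|U|$, so only the constant term of the binomial expansion survives, and the sum equals $|U|$. Neither value is zero in $F$.
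\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $(M,\chi)$ be the model of $W$, and let $p^k$ be the exact power of $p$ dividing the modulus of $\rho$. The element $\ft$ has on $W$ the eigenvalue $\theta=\e(r/p^\lambda)$, of order $p^\lambda$. Hence $\lambda\leq k$.

By Lemmas \ref{lem:large}, \ref{lem:middle} and \ref{lem:small}, there are $j$ and $v$ with $v(K_j)<1$. Since $W$ is isomorphic to a subrepresentation of $\omega_M$ containing $\varphi_\chi$, Lemma \ref{lem:eigen} shows that $E_{m-1,j}$ has on $W$ the eigenvalue $\pm p^{-1}K_j$. Its valuation is negative. So the assumption of Proposition \ref{prop:integral} fails for $a=m-1$ and this $\theta$, which is the assertion.
\end{proof}

\section{Back to modular categories}\label{sec:back}

It remains to translate Theorem \ref{thm:bound} into statements about categories. We begin with a sharper form of the theorem in the Introduction.

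\begin{theorem}\label{thm:main}
Let $p\geq7$ and let $\rho$ be a modular representation of a modular category $\cC$. Assume that a $p$-constituent of $\rho$ has a model of type $(\lambda,\mu)$.
\begin{itemize}
\item[(1)] There are a simple object $Y$ and a valuation $v$ over $p$ such that $v(f_Y)>\lambda+\mu-1$ and the $p$-part of $\rho(\ft)_{YY}$ has order $p^\lambda$.
\item[(2)] If $\dim\cC$ divides a positive integer $D$, then $p^{\lambda+\mu}$ divides $D$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:DLN}, we may apply Theorem \ref{thm:bound} to $\rho$. Together with \eqref{eq:entries}, this proves (1). In part (2) we obtain $v(D)\geq v(\dim\cC)\geq v(f_Y)>\lambda+\mu-1$, and $v(D)$ is an integer.
\end{proof}

Applying (2) to Weil representations, we see that $p^{\lambda+\mu}$ is the least order of a quadratic $p$-group whose Weil representation contains the given constituent. In particular, it does not depend on the model.

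Let $W$ be an irreducible representation of $\SL(\Z/n)$, with $n$ prime to $30$. It is a tensor product of irreducible representations $W_p$ of the primary factors. Put
$$
D(W):=\prod_pp^{\lambda_p+\mu_p},
$$
where $p$ runs over the primes with $W_p$ non-trivial and $(\lambda_p,\mu_p)$ is the type of a model of $W_p$. The next corollary answers the question posed in the Introduction.

\begin{corollary}\label{cor:realization}
For $W$ as above and a positive integer $D$, the following assertions are equivalent.
\begin{itemize}
\item[(i)] $W$ is a constituent of a modular representation of a modular category whose dimension divides $D$;
\item[(ii)] $W$ is a constituent of a modular representation of a pointed modular category whose dimension divides $D$;
\item[(iii)] $D(W)$ divides $D$.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (ii) implies (i). If (i) holds, then each $W_p$ is a $p$-constituent of that modular representation, and (iii) follows from Theorem \ref{thm:main}. Finally, let $M$ be the orthogonal sum of the binary modules in the models of the non-trivial $W_p$. Then $|M|=D(W)$ and $\omega_M$ contains $W$. So (iii) implies (ii).
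\end{proof}

By the table in \ref{app:irreps}, a constituent of level $p^\lambda$ and degree $p^{\lambda-1}(p\pm1)$ has type $(\lambda,\lambda)$, so it forces $p^{2\lambda}\mid D$. At the other extreme, if $p^2\nmid D$, then every $p$-constituent has degree $1$ or $(p\pm1)/2$.

Theorem \ref{thm:main} also allows us to transfer properties of Weil representations to all modular categories. The following instance bounds the field of an $S$-matrix column in terms of the corresponding twist.

\begin{corollary}\label{cor:conductor}
Let $p\geq7$ and let $\cC$ be a modular category whose dimension divides $D$. Let $p^a$ be the exact power of $p$ dividing $D$. Take a modular representation $\rho$ and a simple object $X$, and let $p^i$ be the order of the $p$-part of $\rho(\ft)_{XX}$. Then the exponent of $p$ in the conductor of the field generated by the numbers $S_{YX}/d_X$ is at most
$$
e:=\max\bigl(1,\lfloor(a+i)/2\rfloor\bigr).
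$$
\end{corollary}

\begin{proof}
Let $n=p^kn'$ be the modulus of $\rho$, and let $\theta$ be the $p$-part of $\rho(\ft)_{XX}$. We may assume that $e<k$. Take $u\in(\Z/p^k)^\times$ with $u\equiv1$ modulo $p^e$, and put $h_u=\fs^{-1}\fs_u$.

Consider a quadratic $p$-group $M$ of order at most $p^a$. By \eqref{eq:weil}, we have $\omega_M(h_u)\delta_x=\delta_{ux}$. Suppose that $\e(q(x))=\theta$, and let $p^f$ be the order of $x$. Then $b(x,x)=2q(x)$ has order $p^i$. So $f\geq i$, and $p^ix$ generates a subgroup of order $p^{f-i}$ whose orthogonal complement contains $x$. By non-degeneracy $p^f\leq p^a/p^{f-i}$, that is, $f\leq e$. Hence $ux=x$, and $h_u$ fixes the $\theta$-eigenspace of $\ft$ in $\omega_M$ pointwise.

By Theorems \ref{thm:NW} and \ref{thm:main}, every $p$-constituent of $\rho$ embeds in such an $\omega_M$. Thus $\rho(h_u,1)$ fixes the basis vector labelled by $X$. Since $\sigma_{\tilde u}(\rho(\fs))=\rho(\fs)\rho(h_u,1)$, the automorphism $\sigma_{\tilde u}$ fixes the column of $\rho(\fs)$ labelled by $X$. The numbers $S_{YX}/d_X$ are ratios of entries of this column.
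\end{proof}

The center of a spherical fusion category $\mathcal A$ is modular, of dimension $(\dim\mathcal A)^2$ \cite{Mu}. The order of its twist is the Frobenius--Schur exponent of $\mathcal A$ \cite{NS07}. So Theorem \ref{thm:main} has the following consequence.

\begin{corollary}\label{cor:exponent}
Let $\mathcal A$ be a spherical fusion category whose dimension divides $D$. Let $p\geq7$, and let $p^k>1$ be the exact power of $p$ dividing the Frobenius--Schur exponent of $\mathcal A$. If a modular representation of the center has a $p$-constituent of type $(k,\mu)$, then $p^{k+\mu}$ divides $D^2$. In particular, if it has a $p$-constituent of level $p^k$ and degree $p^{k-1}(p\pm1)$, then $p^k$ divides $D$.
\end{corollary}

For the representation category of a semisimple Hopf algebra, the last conclusion is the $p$-part of Kashina's conjecture that the exponent divides the dimension, cf.\ \cite{EG,Li}. We obtain it only under the stated assumption on the constituents, and we do not claim the conjecture itself.

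Two examples show that the formulation of Theorem \ref{thm:main} cannot be improved in the obvious ways.

\begin{example}
Consider the integer spin part of the category of quantum $\mathfrak{sl}_2$ at level $p-2$. It is modular, of dimension $p/(4\sin^2(\pi/p))$, and its twist has order $p$. So it has a non-trivial $p$-constituent, while
$$
v(\dim\cC)=1-\frac2{p-1}<1.
$$
Thus for irrational dimensions, $p^{\lambda+\mu}$ need not divide $\dim\cC$ itself. The passage to an integer multiple $D$ is necessary.
\end{example}

\begin{example}
Let $\cC$ be the Deligne product of the Fibonacci category, with non-trivial twist $\zeta_5^2$, and its Galois conjugate with non-trivial twist $\zeta_5^4$. Then
$$
\dim\cC=\frac{5+\sqrt5}2\cdot\frac{5-\sqrt5}2=5 .
$$
The $5$-primary parts of the two modular representations are two dimensional representations of the perfect group $\SL(\Z/5)$. So they have determinant $1$, and $\ft$ acts on them with eigenvalues $\zeta_5^{\pm1}$ and $\zeta_5^{\pm2}$, respectively. Their tensor product is a four dimensional representation of the alternating group $A_5$ in which $\ft$ has no fixed vector. Hence it is irreducible. But the constituents of the Weil representations of groups of order $1$ or $5$ have degree at most $3$. Therefore Theorem \ref{thm:main} and Corollary \ref{cor:realization} do not extend to the prime $5$.
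\end{example}

\appendix
\section{Gauss sums and representations of $\SL(\Z/p^k)$}

The standard facts quoted in the text are gathered here.

\begin{claim}\label{app:gauss}
The \emph{Gauss sum} $\gamma$ satisfies $\gamma^2=\leg{-1}p$ and $\sum_c\leg{c}\zeta_p^{cu}=\leg{u}\gamma$. For $z\in\Z/p^\lambda$ we have
\begin{equation}\label{eq:gauss}
\sum_{u\in(\Z/p^\lambda)^\times}\leg{u}\,\zeta_{p^\lambda}^{-uz}=
\begin{cases}
p^{\lambda-1}\leg{-c}\,\gamma&\textrm{if }z=p^{\lambda-1}c,\\
0&\textrm{if }p^{\lambda-1}\nmid z.
\end{cases}
\end{equation}
The second case follows by substituting $u+p$ for $u$.

For $r$ prime to $p$, the sum $\sum_{x\in\Z/p^l}\e(rx^2/p^l)$ equals $p^{l/2}$ if $l$ is even, and $\leg{r}p^{(l-1)/2}\gamma$ if $l$ is odd. In both cases it is $\pm\gamma^l$. A non-degenerate quadratic form on a group of order $p^m$ is an orthogonal sum of such cyclic forms, so its Gauss sum is $\pm\gamma^m$.
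\end{claim}

\begin{claim}\label{app:irreps}
The construction of representations of $\SL(\Z/p^k)$ from binary quadratic forms goes back to Kloosterman \cite{Kl}. It was completed by Nobs and Wolfart \cite{No,NW}; their lists are also reproduced in \cite{Eh}. Let $p\geq5$.

For a binary module $M$, the action of $U$ commutes with $\omega_M$. Denote by $V(\chi)$ the isotypic component for $U$ which contains $\varphi_\chi$. The non-trivial irreducible representations of level $p^\lambda$ are exhausted by the following list.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\textrm{binary module}&\textrm{character}&\textrm{degree}\\ \hline
\mu=\lambda,\ t\textrm{ a square mod }p&\textrm{admissible, }\chi\neq1&p^{\lambda-1}(p+1)\\
\mu=\lambda,\ t\textrm{ a non-square}&\textrm{admissible, }\chi\neq1&p^{\lambda-1}(p-1)\\
\mu=\lambda=1,\ t\textrm{ a non-square}&\chi=1&p\\
1\leq\mu<\lambda&\textrm{admissible}&\tfrac12p^{\lambda-2}(p^2-1)\\
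\mu=0,\ \lambda\geq2&\textrm{arbitrary}&\tfrac12p^{\lambda-2}(p^2-1)\\
\mu=0,\ \lambda=1&\textrm{arbitrary}&\tfrac12(p\pm1)
\end{array}
$$
In the notation of \cite{NW}, the first row is the series $D_\lambda$, the next two rows form the series $N_\lambda$, and the fourth row is the series $R_\lambda^\sigma$ with $\sigma=\lambda-\mu$. The last two rows come from the unary forms. For $\lambda\geq2$ and $\mu\geq1$, our admissible characters are their primitive ones.

In every row except the fifth, the irreducible representation is $V(\chi)$ itself. In the fifth row, $V(\chi)$ is the direct sum of the listed representation and a representation of smaller level. The eigenvalue of $\ft$ on $\varphi_\chi$ has order $p^\lambda$, so $\varphi_\chi$ lies in the first summand. This is the statement of Theorem \ref{thm:NW}.
\end{claim}

\end{document}
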